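\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}

\begin{document}

\title{Families of similar simplices inscribed in spheres, by way of level sets}
\author{Claude}
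\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a non-degenerate $k$-simplex in $\R^k$. Cantarella, Denne and McCleary proved that, for a dense family of smoothly embedded $(k-1)$-spheres isotopic to the round one, the inscribed simplices similar to $\Delta$ form a manifold carrying the top homology class of $\Or(k)$. We give a short proof. Write the sphere as the zero set of a function $f$. The similar simplices whose vertices lie on a single level of $f$ inside the sphere form a cobordism from the inscribed simplices to a union of copies of $\Or(k)$, one for each enclosed critical point of $f$. Subtracting a small affine function from $f$ supplies all the necessary transversality, by Sard's theorem, and the Poincar\'e--Hopf theorem counts the copies.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in geometry ask whether a figure of a given shape can be placed with all its vertices on a given curve or surface. Here the figure is a non-degenerate simplex $\Delta$ in $\R^k$, and the surface is a smoothly embedded $(k-1)$-sphere. A simplex similar to $\Delta$ is specified by a position, a scale, and an orthogonal matrix called its \emph{pose}. In 2021, J.~Cantarella, E.~Denne and J.~McCleary~\cite{CDM} proved that, for a dense family of spheres isotopic to the round one, the inscribed simplices similar to $\Delta$ are cut out transversally and represent the top homology class of each component of $\Or(k)$. This paper gives a shorter and more elementary proof of their theorem, which is stated in full as Theorem~\ref{thm:main}.

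In the plane, M.D.~Meyerson~\cite{Meyerson} and M.J.~Nielsen~\cite{Nielsen} found triangles of every shape on every Jordan curve, and B.~Matschke~\cite{Matschke} found loops of such triangles on generic smooth curves. In 1969, M.L.~Gromov~\cite{Gromov} treated all dimensions: a closed $C^1$ hypersurface bounding a region $K$ with Euler characteristic $\chi(K)\neq0$ contains the vertices of a positively homothetic copy of every simplex.

The proof in \cite{CDM} rests on the companion paper~\cite{Slq}. It perturbs the sphere by the multijet transversality theorem, computes the intersection for the round sphere, and carries the answer along an isotopy by a transverse homotopy of compactified configuration spaces. The closest later work is that of D.~Rosen~\cite{Rosen}, in 2026. For a hypersurface $\Sigma=\partial K$, he shows that the map
\[
(0,\infty)\times\R^k\times\Sigma^{k+1}\to(\R^k)^{k+1},\qquad (\rho,\bfz,(\bfq_i))\mapsto(\bfz+\rho\bfq_i),
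\]
has degree $\pm\chi(K)$ over the non-degenerate simplices \cite[Proposition 2.2]{Rosen}, and he notes that this count is implicit in Gromov's work. Pulling this map back to $\SO(k)$, he deduces that the pose map generically has degree $\chi(K)$, with no isotopy hypothesis \cite[Remark 1.8]{Rosen}. That deduction takes its transversality from the multijet argument of \cite{CDM}.

Both routes thus combine a general transversality theorem with a separate computation. We obtain the transversality and the homology class from a single identity. Write $K=\{f\le0\}$, and for a simplex $(\bfq_0,\dots,\bfq_k)$ similar to $\Delta$ define the vector $V$ by
\[
f(\bfq_i)-f(\bfq_0)=V\cdot(\bfq_i-\bfq_0),\qquad i=1,\dots,k.
\]
Then $V=0$ exactly when the vertices lie on one level of $f$, and $V$ becomes $\nabla f$ when the simplex shrinks to a point. So the set $\{V=0,\ f(\bfq_0)\le0\}$ has two kinds of boundary: simplices inscribed in $\partial K$, and simplices collapsed at critical points of $f$. Subtracting an affine function from $f$ only translates $V$, so Sard's theorem makes this set a manifold. No jet spaces, no deformation to the round sphere and no auxiliary degree computation are needed. The compactified configuration space appears only because the statement of the theorem refers to it.

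The ingredients have a history. Asking a function to take equal values on a configuration goes back at least to S.~Kakutani~\cite{Kakutani}. The vector $V$ is the \emph{simplex gradient} of numerical optimization~\cite{Kelley}. Subtracting a generic linear function is the textbook way to produce a Morse function \cite[Chapter 1, \S7]{GP}. The number $\chi(K)$ is due to Gromov and Rosen, and we claim no priority for the idea of finding it among collapsed simplices. (Our account of \cite{Gromov} follows \cite{CDM,Rosen}, and we have not compared our count with the internal details of theirs.) What this paper contributes is the explicit cobordism, together with the explicit $(k+1)$-parameter perturbation that makes it smooth.

Section~\ref{sect:config} fixes the language of the theorem, and Section~\ref{sect:affine} constructs the perturbed spheres. Section~\ref{sect:simplices} introduces $V$. In Section~\ref{sect:inscribed} we build the cobordism and deduce the theorem. The textbook results that we use are stated in Appendix~\ref{append}. No result of \cite{CDM,Slq,Gromov,Rosen} is assumed.

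\section{Configuration Spaces}\label{sect:config}

Throughout, smooth means $C^\infty$, and $k\ge2$. (For $k=1$ all segments are similar, two points span exactly one ordered segment of each pose, and the theorem is immediate.)

\begin{definition}[\cite{Sinha,Slq}]
Let $M$ be $\R^k$ or a compact submanifold of it. Write $C_{k+1}(M)$ for the space of tuples $\bfq=(\bfq_0,\dots,\bfq_k)$ of distinct points of $M$. For distinct indices $i,j,l$, put
\[
\pi_{ij}=\frac{\bfq_i-\bfq_j}{|\bfq_i-\bfq_j|}\in S^{k-1},\qquad
s_{ijl}=\frac2\pi\arctan\frac{|\bfq_i-\bfq_j|}{|\bfq_i-\bfq_l|}\in[0,1].
\]
The coordinates $\bfq_i,\pi_{ij},s_{ijl}$ embed $C_{k+1}(M)$ in a product of Euclidean spaces, spheres and intervals. Its closure there is denoted $C_{k+1}[M]$.
\end{definition}

A smooth embedding $\gamma\colon S^{k-1}\hookrightarrow\R^k$ acts on configurations point by point. The continuous extension of this action \cite{Sinha} is written $C_{k+1}[\gamma]\colon C_{k+1}[S^{k-1}]\to C_{k+1}[\R^k]$, and its image is $C_{k+1}[\gamma(S^{k-1})]$. The distance $\|C_{k+1}[\gamma']-C_{k+1}[\gamma]\|_0$ is the supremum, over all configurations, of the distances between corresponding coordinates.

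\begin{proposition}\label{prop:nbhd}
Let $\gamma\colon S^{k-1}\hookrightarrow\R^k$ be a smooth embedding and let $\epsilon>0$. Every smooth map $\gamma'$ in a sufficiently small $C^1$-ball about $\gamma$ is an embedding smoothly isotopic to $\gamma$, and satisfies $\|C_{k+1}[\gamma']-C_{k+1}[\gamma]\|_0<\epsilon$.
\end{proposition}

\begin{proof}
Fix $0<\theta<1$ and put $e=\gamma'-\gamma$. A smooth embedding of a compact manifold is bi-Lipschitz. So if $e$ is $C^1$-small, then $|e|\le\theta$ and
\[
|e(u)-e(w)|\le\theta\,|\gamma(u)-\gamma(w)|\qquad\text{for all }u,w\in S^{k-1}.
\]
The maps $\gamma+te$, $0\le t\le1$, are then smooth and bi-Lipschitz, so they form an isotopy. On passing from $\gamma$ to $\gamma'$, each $\bfq_i$ moves by at most $\theta$ and each $\pi_{ij}$ by at most $2\theta$. The logarithm of each distance ratio, and hence each $s_{ijl}$, moves by at most $\log\frac{1+\theta}{1-\theta}$. These bounds persist on $C_{k+1}[S^{k-1}]$ by continuity, and they are less than $\epsilon$ when $\theta$ is small.
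\end{proof}

\section{Finding nearby spheres with affine functions}\label{sect:affine}

All our perturbations come from changing the equation of the sphere by an affine function
\[
a(\bfz)=\bfv\cdot\bfz+b.
\]
We call $a$ small when $(\bfv,b)\in\R^{k+1}$ is small.

\begin{definition}
A \emph{defining function} for a hypersurface $\Sigma\subset\R^k$ is a smooth function $f\colon\R^k\to\R$ such that $\Sigma=\{f=0\}$, the gradient $\nabla f$ does not vanish on $\Sigma$, and $K=\{f\le0\}$ is compact.
\end{definition}

Then $K$ is a compact manifold with boundary $\Sigma$, and $\nabla f$ points outward along $\Sigma$.

\begin{proposition}\label{prop:perturb}
The image of a smooth embedding $\gamma\colon S^{k-1}\hookrightarrow\R^k$ has a defining function $f$ with the following property. For every sufficiently small $a$, the function $f-a$ is a defining function for the image of a smooth embedding $\gamma_a$, and $\gamma_a\to\gamma$ in the $C^\infty$-topology as $a\to0$.
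\end{proposition}

\begin{proof}
Let $\bfn(u)$ be the outward unit normal at $\gamma(u)$. Use the coordinates $\gamma(u)+t\bfn(u)$, $|t|<2\delta$, on a tubular neighborhood (Theorem~\ref{thm:JB}), and let $T$ be the collar $|t|\le\delta$. Choose a smooth function $\beta\colon\R^k\to[0,1]$, compactly supported in the neighborhood and equal to $1$ near $T$. Put $f=\beta t+(1-\beta)g$, where $g(\bfz)=-1$ inside the sphere and $g(\bfz)=1+|\bfz|^2$ outside it.

Off $T$ we have $|f(\bfz)|\ge\kappa(1+|\bfz|)$ for some $\kappa>0$. So for small $a$ the function $f-a$ has the same sign as $f$ off $T$, and $\{f-a\le0\}$ is compact. On $T$,
\[
(f-a)\bigl(\gamma(u)+t\bfn(u)\bigr)=\bigl(1-\bfv\cdot\bfn(u)\bigr)\,t-a(\gamma(u)).
\]
For small $a$ this has positive $t$-derivative, and exactly one zero $t\in(-\delta,\delta)$ for each $u$. Hence $f-a$ is a defining function for the image of
\[
\gamma_a(u)=\gamma(u)+\frac{a(\gamma(u))}{1-\bfv\cdot\bfn(u)}\,\bfn(u).
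\]
This map is an embedding because it is a graph in the collar, and the formula shows that $\gamma_a\to\gamma$ with all derivatives.
\end{proof}

\section{Simplices}\label{sect:simplices}

\subsection{Similar simplices}

Fix a non-degenerate simplex $\Delta=(\bfp_0,\dots,\bfp_k)$, that is, an affinely independent tuple in $\R^k$. As in \cite{CDM}, let $\Sim(\Delta)$ be the closure in $C_{k+1}[\R^k]$ of the set of configurations with the same distance ratios as $\Delta$. The \emph{pose} $ps(\bfq)$ of $\bfq\in\Sim(\Delta)$ is the orthogonal factor in the polar decomposition of the matrix $\Pi(\bfq)=[\pi_{10}\ \cdots\ \pi_{k0}]$.

Moving $\Delta$ by an isometry changes neither $\Sim(\Delta)$ nor $ps$. So we assume that $\bfp_0=0$ and that $\Pi(\Delta)$ is symmetric and positive definite. In particular, $D=\det[\bfp_1\ \cdots\ \bfp_k]>0$.

\begin{proposition}\label{prop:sim}
The formula $\bfq_i=\bfx+\lambda U\bfp_i$ identifies $\Sim(\Delta)$ with the manifold of triples $(U,\lambda,\bfx)\in\Or(k)\times[0,\infty)\times\R^k$, and $ps(U,\lambda,\bfx)=U$. The boundary $\{\lambda=0\}$ is disjoint from $C_{k+1}[\Sigma]$ for every closed smooth hypersurface $\Sigma$.
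\end{proposition}

\begin{proof}
A configuration has the ratios of $\Delta$ exactly when its distances are those of $\lambda\Delta$ for some $\lambda>0$, that is, when it is the image of $\lambda\Delta$ under an isometry. Its coordinates are then
\[
\bfq_i=\bfx+\lambda U\bfp_i,\qquad\pi_{ij}=U\pi_{ij}(\Delta),\qquad s_{ijl}=s_{ijl}(\Delta).
\]
These formulas are smooth up to $\lambda=0$. They are inverted by
\[
U=\Pi(\bfq)\Pi(\Delta)^{-1},\qquad\lambda=(\bfq_1-\bfq_0)\cdot\pi_{10}/|\bfp_1|,\qquad\bfx=\bfq_0,
\]
which are smooth on the whole ambient product. So they define a closed embedding, with image $\Sim(\Delta)$. The pose is $U$ because $\Pi(\bfq)=U\,\Pi(\Delta)$.

Suppose $(U,0,\bfx)$ were a limit of configurations on $\Sigma$. Each $U\bfp_i/|\bfp_i|$, $i\ge1$, would be a limit of directions of chords shrinking to $\bfx$, and so would be tangent to $\Sigma$ at $\bfx$. This is impossible, since these vectors span $\R^k$.
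\end{proof}

Write $\Or^\pm(k)$ and $\Sim^\pm(\Delta)$ for the components on which $\det U=\pm1$, so that $\Or^+(k)=\SO(k)$. Fix an orientation form $\mu$ on $\Or(k)$, and orient $\Sim(\Delta)$ by $dx_1\wedge\dots\wedge dx_k\wedge d\lambda\wedge\mu$. All the slices $\Or^\pm(k)\times\{(\lambda,\bfx)\}$ represent the same generator of $H_{k(k-1)/2}(\Sim^\pm(\Delta);\Z)\cong\Z$. This is the \emph{top class} $[\Or^\pm(k)]$.

\subsection{Simplices and level sets}

\begin{definition}
The \emph{simplex gradient} of a smooth function $f\colon\R^k\to\R$ is the map $V_f\colon\Sim(\Delta)\to\R^k$ determined by
\[
V_f(U,\lambda,\bfx)\cdot U\bfp_i=\int_0^1\nabla f(\bfx+t\lambda U\bfp_i)\cdot U\bfp_i\,dt,\qquad i=1,\dots,k.
\]
\end{definition}

The vectors $U\bfp_1,\dots,U\bfp_k$ form a basis, so $V_f$ is well defined and smooth, including at $\lambda=0$. It satisfies
\begin{align}
f(\bfq_i)&=f(\bfq_0)+\lambda\,V_f\cdot U\bfp_i,\label{eq:key}\\
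V_f(U,0,\bfx)&=\nabla f(\bfx).\label{eq:collapse}
\end{align}
If $0$ is a regular value of both $V_f$ and $\nabla f$, then \eqref{eq:collapse} and Theorem~\ref{thm:sard} show that $V_f^{-1}(0)$ is a manifold with boundary $\Or(k)\times\{0\}\times\{\nabla f=0\}$.

\begin{definition}
We call $f$ \emph{generic} if $0$ is a regular value of $V_f$, of $\nabla f$, and of the function $f(\bfq_0)$ on the manifold $V_f^{-1}(0)$.
\end{definition}

\begin{proposition}\label{prop:generic}
For every smooth $f\colon\R^k\to\R$, there are arbitrarily small affine functions $a$ such that $f-a$ is generic.
\end{proposition}

\begin{proof}
We have $V_{f-a}=V_f-\bfv$ and $\nabla(f-a)=\nabla f-\bfv$. By Sard's theorem, choose a small $\bfv$ that is a regular value of both $V_f$ and $\nabla f$. Then choose a small $b$ that is a regular value of $f(\bfq_0)-\bfv\cdot\bfq_0$ on $V_f^{-1}(\bfv)$.
\end{proof}

\section{Simplices inscribed in spheres}\label{sect:inscribed}

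Let $f$ be a defining function for $\Sigma$, and regard $F_i=f(\bfq_i)$, $0\le i\le k$, as functions on $\Sim(\Delta)$. By Proposition~\ref{prop:sim}, the set of inscribed simplices similar to $\Delta$ is
\[
N=C_{k+1}[\Sigma]\cap\Sim(\Delta)=\{\lambda>0,\ F_0=\dots=F_k=0\}.
\]
It lies in the open configuration space, where $C_{k+1}(\Sigma)$ is cut out regularly by the equations $f(\bfq_i)=0$. So the intersection is transverse exactly when $dF_0,\dots,dF_k$ are independent along $N$. In that case we orient $N$ by the forms $\eta$ for which
\begin{equation}\label{eq:orient}
(\det U)\;dF_1\wedge\dots\wedge dF_k\wedge dF_0\wedge\eta>0.
\end{equation}
This is the usual orientation of a transverse intersection, with a fixed sign convention on each of $\Sim^\pm(\Delta)$. It depends on $f$ only through the outward normal of $\Sigma$.

\begin{proposition}\label{prop:cobordism}
Let $f$ be a generic defining function for $\Sigma$, and let $K=\{f\le0\}$. Then $C_{k+1}[\Sigma]$ meets $\Sim(\Delta)$ transversally in a closed manifold $N$ of dimension $k(k-1)/2$, and $N^\pm=N\cap\Sim^\pm(\Delta)$ represents $\chi(K)\,[\Or^\pm(k)]$ in $\Sim^\pm(\Delta)$.
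\end{proposition}

\begin{proof}
Write $V_f=V=(V_1,\dots,V_k)$ and $\Omega=dV_1\wedge\dots\wedge dV_k$.

\smallskip
{\bf Step 1: Transversality.} We have
\begin{equation}\label{eq:N}
N=\{V=0,\ F_0=0\}.
\end{equation}
For $\lambda>0$ this follows from \eqref{eq:key}. The right side has no points with $\lambda=0$, by \eqref{eq:collapse} and because $\nabla f\ne0$ on $\Sigma$. Differentiating \eqref{eq:key} at a point of $N$ gives $dF_i=dF_0+\lambda\,U\bfp_i\cdot dV$, and therefore
\begin{equation}\label{eq:wedge}
(\det U)\;dF_1\wedge\dots\wedge dF_k\wedge dF_0=\lambda^kD\;\Omega\wedge dF_0.
\end{equation}
The right side is nonzero because $f$ is generic. So the intersection is transverse, and $N$ has codimension $k+1$ in $\Sim(\Delta)$, that is, dimension $k(k-1)/2$.

\smallskip
{\bf Step 2: The cobordism.} Let
\[
W=\{V=0,\ F_0\le0\}\subset\Sim(\Delta).
\]
By \eqref{eq:key}, every vertex of a simplex in $W$ lies in $K$. This bounds $\bfx$ and $\lambda$, so $W$ is compact. On $V^{-1}(0)$, the function $F_0$ has $0$ as a regular value, and by Step 1 it has no zeros on the boundary. Hence $W$ is a compact manifold with boundary
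\[
\partial W=N\ \sqcup\ \bigsqcup_{\bfy}\ \Or(k)\times\{(0,\bfy)\},
\]
where $\bfy$ runs over the critical points of $f$ in $K$. These are non-degenerate, since $0$ is a regular value of $\nabla f$, and so they are finite in number.

\smallskip
{\bf Step 3: Signs.} Orient $W$ by the forms $\omega$ with $\Omega\wedge\omega>0$. Where $W$ is given in $V^{-1}(0)$ by a regular inequality $h\le0$, its boundary is then oriented by the forms $\eta$ with $\Omega\wedge dh\wedge\eta>0$. Along $N$ we take $h=F_0$, and \eqref{eq:wedge} shows that the boundary orientation is \eqref{eq:orient}. Along $\Or(k)\times\{(0,\bfy)\}$ we take $h=-\lambda$, and \eqref{eq:collapse} gives
\[
\Omega\wedge dh=-\det\Hess f(\bfy)\;dx_1\wedge\dots\wedge dx_k\wedge d\lambda.
\]
So the boundary orientation there is $-\sign\det\Hess f(\bfy)$ times $\mu$. The boundary of $W\cap\Sim^\pm(\Delta)$ is null-homologous in $\Sim^\pm(\Delta)$, whence
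\[
[N^\pm]=\sum_{\bfy}\sign\det\Hess f(\bfy)\;[\Or^\pm(k)]=\chi(K)\,[\Or^\pm(k)].
\]
The last equality is the Poincar\'e--Hopf theorem (Theorem~\ref{thm:PH}) for $\nabla f$ on $K$.
\end{proof}

The theorem of Cantarella, Denne and McCleary follows.

\begin{theorem}[{\cite[Section 5]{CDM}}]\label{thm:main}
Let $\Delta$ be a non-degenerate simplex in $\R^k$, let $\gamma\colon S^{k-1}\hookrightarrow\R^k$ be a smooth embedding that is differentiably isotopic in $\R^k$ to the standard one, and let $\epsilon>0$. Then $\gamma$ has a $C^\infty$-open neighborhood $\mathcal U$ containing a set $\mathcal G$, which is $C^m$-dense in $\mathcal U$ for every $m$, such that each $\gamma'\in\mathcal G$ has the following properties.
\begin{enumerate}
\item[(a)] It is a smooth embedding, differentiably isotopic in $\R^k$ to the standard one, and it satisfies $\|C_{k+1}[\gamma']-C_{k+1}[\gamma]\|_0<\epsilon$.
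\item[(b)] The map $C_{k+1}[\gamma']$ is transverse to $\Sim(\Delta)$.
\item[(c)] The manifolds $C_{k+1}[\gamma'(S^{k-1})]\cap\Sim^+(\Delta)$ and $C_{k+1}[S^{k-1}]\cap\Sim^+(\Delta)$ both represent the top class $[\SO(k)]$ in $\Sim^+(\Delta)$. The corresponding intersections with $\Sim^-(\Delta)$ both represent $[\Or^-(k)]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal U$ be an open ball given by Proposition~\ref{prop:nbhd}. All its members satisfy (a). Let $\mathcal G$ consist of those members whose image has a generic defining function. By Propositions~\ref{prop:perturb} and~\ref{prop:generic}, every member of $\mathcal U$ is a $C^\infty$-limit of members of $\mathcal G$. The region $K$ bounded by a smoothly embedded sphere has $\chi(K)=1$ (Theorem~\ref{thm:JB}). So Proposition~\ref{prop:cobordism} gives (b), and the assertions about $\gamma'$ in (c).

It remains to see that the round sphere has a generic defining function. Take $f(\bfz)=\frac12(|\bfz|^2-1)$, and define $\bfc\ne0$ by $\bfc\cdot\bfp_i=\frac12|\bfp_i|^2$ for $i=1,\dots,k$. Then $V_f=\bfx+\lambda U\bfc$, which is the circumcenter of the simplex. Both $V_f$ and $\nabla f$ are submersions. On $V_f^{-1}(0)$, with coordinates $(U,\lambda)$, we have $f(\bfq_0)=\frac12(\lambda^2|\bfc|^2-1)$, for which $0$ is a regular value. So $f$ is generic, and Proposition~\ref{prop:cobordism} completes (c).
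\end{proof}

The two corollaries drawn from this theorem in \cite{CDM} are contained in the next statement.

\begin{corollary}\label{cor:degree}
For $\gamma'\in\mathcal G$, the inscribed simplices similar to $\Delta$ form closed oriented manifolds $N^\pm$, and the maps $ps\colon N^\pm\to\Or^\pm(k)$ have degree $1$. In particular, every pose occurs. When $k=2$, the manifold $N^+$ is a finite union of loops whose pose degrees add up to $1$.
\end{corollary}

\begin{proof}
By (c), $ps_*[N^\pm]$ is the fundamental class of $\Or^\pm(k)$. A map of nonzero degree onto a connected target misses no point, and a closed $1$-manifold is a finite union of circles.
\end{proof}

The isotopy hypothesis was used only to obtain the isotopy in (a). So (b), (c) and Corollary~\ref{cor:degree} hold for a dense set among all smoothly embedded spheres, in agreement with \cite[Remark 1.8]{Rosen}. Letting the perturbation tend to zero gives two further facts, which are not needed for Theorem~\ref{thm:main}. The first is the $C^\infty$ case of Gromov's theorem for spheres.

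\begin{corollary}
The image of any smooth embedding $\gamma\colon S^{k-1}\hookrightarrow\R^k$ inscribes a simplex similar to $\Delta$ in every pose. If $C_{k+1}[\gamma]$ is transverse to $\Sim(\Delta)$, then {\rm(c)} holds for $\gamma$ itself.
\end{corollary}

\begin{proof}
Take $f$ and $\gamma_a$ from Proposition~\ref{prop:perturb}, and define
\[
G=\bigl(V_f,\ f(\bfx)-V_f\cdot\bfx\bigr)\colon\Sim(\Delta)\to\R^{k+1}.
\]
Equations \eqref{eq:N} and \eqref{eq:wedge} did not use genericity. By \eqref{eq:N} for $f-a$, the fiber of $G$ over a small $a=(\bfv,b)$ consists of the simplices inscribed in $\gamma_a(S^{k-1})$, and these fibers lie in one compact set. Choose $a\to0$ with $f-a$ generic. Each of the corresponding fibers contains every pose, so $G^{-1}(0)$ does too, by compactness.

If $C_{k+1}[\gamma]$ is transverse, then $0$ is a regular value of $G$ by \eqref{eq:wedge}, and by compactness so are all nearby values. For small $a$, the preimage of the segment from $0$ to $a$ is therefore a compact oriented cobordism between $G^{-1}(0)$ and $G^{-1}(a)$. By \eqref{eq:wedge}, the orientations of these as fibers of $G$ agree with \eqref{eq:orient}. Now choose $a$ with $f-a$ generic and apply Proposition~\ref{prop:cobordism}.
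\end{proof}

\appendix

\section{Results from Topology}\label{append}

\begin{theorem}[{Sard's theorem and regular values; see \cite[Chapter 2, \S1]{GP}}]\label{thm:sard}
Let $X$ be a smooth manifold, possibly with boundary, and let $g\colon X\to\R^n$ be smooth. Almost every $y\in\R^n$ is a regular value of both $g$ and $g|_{\partial X}$. For each common regular value $y$, the set $g^{-1}(y)$ is a submanifold of codimension $n$ with boundary $g^{-1}(y)\cap\partial X$.
\end{theorem}

\begin{theorem}[{Poincar\'e--Hopf; see \cite[\S6]{Milnor}}]\label{thm:PH}
Let $K\subset\R^k$ be a compact smooth $k$-manifold with boundary. If a smooth vector field $\xi$ on $K$ points outward along $\partial K$ and has only non-degenerate zeros, then
\[
\sum_{\xi(\bfy)=0}\sign\det d\xi_{\bfy}=\chi(K).
\]
\end{theorem}

\begin{theorem}[{Separation and tubular neighborhoods; see \cite[Chapter 2, \S\S3, 5]{GP} and \cite[Proposition 2B.1]{Hatcher}}]\label{thm:JB}
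Let $\gamma\colon S^{k-1}\hookrightarrow\R^k$ be a smooth embedding, with $k\ge2$. The complement of its image has two components. The bounded one has the homology of a point, and is the interior of a compact manifold $K$ with boundary $\gamma(S^{k-1})$. In particular, $\chi(K)=1$.

If $\bfn$ is the outward unit normal and $\delta>0$ is small, then $(u,t)\mapsto\gamma(u)+t\bfn(u)$ is a diffeomorphism from $S^{k-1}\times(-2\delta,2\delta)$ onto an open set, in which $K$ is given by $t\le0$.
\end{theorem}

\end{document}
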